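\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\def\cD{{\mathscr D}}
\def\cE{{\mathscr E}}
\def\cQ{{\mathscr Q}}
\def\cT{{\mathscr T}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\bf P}}
\def\oG{\overline{G}}
\def\ni{\noindent}
\def\sect#1{\par\vskip3mm\noindent{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A short proof of the homological characterization}
\vskip1mm
\centerline{\bf of the complex projective plane}
\vskip6mm

Our notation follows the paper [1] of Prasad and Yeung and its addendum [2]. What we need of it is recalled below.

\sect{1.} In [2], A.11, Prasad and Yeung draw the following theorem from their classification of fake projective planes. Homology has integer coefficients.

\vskip2mm
\ni{\bf Theorem.} {\it If $X$ is a smooth complex surface and $H_i(X)\cong H_i(\bP^2_{\bC})$ for all $i$, then $X$ is biholomorphic to $\bP^2_{\bC}$.}
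\vskip2mm

The only earlier proof known to us is theirs. It uses the Brauer--Siegel theorem, bounds for regulators, and tables of class numbers to reduce the possible fields of definition to eleven imaginary quadratic fields and forty pairs $(k,\ell)$ of higher degree. Lattices defined by a division algebra have nontrivial abelianization, because they embed in a pro-solvable group ([1], 10.1). Most lattices defined by a hermitian form on $\ell^3$ are excluded by means of elements of finite order ([1], 8.7 and 8.8, completed by Steger, see [2], A.15). Five pairs $(k,\ell)$ are left, and Cartwright and Steger excluded these by computer.

We keep both ideas, pro-solvability and elements of finite order, but we use the hypothesis $H_1(X)=0$ at the beginning. It places the fundamental group inside a principal arithmetic subgroup, so that no estimate of a class number or a regulator is required. (A similar shortcut is used for reflection groups in [NM], Lemma 4.12.) It also rules out small residue fields, and this alone disposes of four of the five pairs that needed a computer. One lemma on elements of finite order then leaves a single pair. Neither the lists of [1] and [2] nor their twenty eight classes are used.

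We have not been able to dispense with the computer for the last pair. For it we quote, as [2] does, the following result of Cartwright and Steger ([CS]; see also [2], A.1).

\vskip2mm
\ni{\bf (CS)} {\it If $h$ is a hermitian form on $\bQ(\zeta_5)^3$, then no arithmetic subgroup of ${\rm PU}(h)$ is the fundamental group of a fake projective plane.}
\vskip2mm

The proof occupies 2--11. We do not reprove the count of twenty eight classes. In 12, which is independent of the rest, we shorten the torsion-freeness arguments by which [2] obtains new classes.

\sect{2.} Suppose that $X$ is a counterexample. It is connected and compact, since $H_0(X)=H_4(X)=\bZ$. A compact complex surface other than $\bP^2_{\bC}$ with Betti numbers $1,0,1,0,1$ is the quotient of the complex $2$-ball by a torsion-free cocompact lattice $\Pi$ of ${\rm PU}(2,1)$ (Yau, see [BHPV], V.1), and this lattice is arithmetic ([Kl], [Ye]). Thus $\chi(\Pi)=3$, and by hypothesis $\Pi$ is {\it perfect}.

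Arithmeticity provides a totally real field $k$, a totally complex quadratic extension $\ell$ of $k$, and a central simple $\ell$-algebra $\cD$ of degree $3$ with an involution $\sigma$ of the second kind. The special unitary group $G$ of $(\cD,\sigma)$ is ${\rm SU}(2,1)$ at one real place $v_o$ of $k$ and is compact at the others. The lattice $\Pi$ is commensurable with the image of $G(\mathfrak o_k)$ in the adjoint group $\oG$, and it lies in $\oG(k)$ ([BP], 1.2). Let $C$ be the center of $G$. We put
$$d=[k:\bQ],\qquad D=D_k,\qquad f=D_\ell/D_k^2,$$
where $D_k$, $D_\ell$ are the absolute values of the discriminants. For a finite place $v$ of $k$, $q_v$ is the order of the residue field. The words split, inert and ramified refer to $\ell/k$ unless another extension is named.

We shall use the following facts from [Ti]. Every compact subgroup of $G(k_v)$ lies in a maximal parahoric subgroup, and the latter is an extension of a finite group $M$ by a pro-$p$ group. Write $q=q_v$.

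\vskip1mm
(a) If $v$ splits, then either $G(k_v)$ is compact and $M$ is cyclic, or $G(k_v)={\rm SL}_3(k_v)$. In the second case there are three conjugacy classes of maximal parahoric subgroups, all hyperspecial.

\vskip1mm
(b) If $v$ does not split, the building of $G(k_v)$ is a tree, on which $G(k_v)$ acts without inversions. Each vertex has $q+1$ or $q^3+1$ neighbors. The stabilizers of the two ends of an edge represent the two conjugacy classes of maximal parahoric subgroups. For inert $v$, $M$ is ${\rm SU}_3(\bF_q)$ (the hyperspecial class) or ${\rm U}_2(\bF_q)$. For ramified $v$, it is ${\rm SL}_2(\bF_q)$ or ${\rm PGL}_2(\bF_q)$.

\sect{3. Consequences of perfectness.} The coboundary homomorphism $\delta:\oG(k)\to H^1(k,C)$ has abelian target, so it is trivial on $\Pi$. Hence the inverse image $\Pi'$ of $\Pi$ in $G(k)$ maps {\it onto} $\Pi$, with kernel $C(k)$. As $\Pi'$ is commensurable with $G(\mathfrak o_k)$, it is relatively compact in the finite ad\`elic group $G(A_f)$. We can therefore choose maximal parahoric subgroups $P_v\supset\Pi'$ whose product is open in $G(A_f)$. Put
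$$\Lambda=G(k)\cap\prod_vP_v,\qquad N=\#C(k)\cdot[\Lambda:\Pi'].$$
Since $\chi(\Pi')=3/\#C(k)$, we have $\chi(\Lambda)=3/N$. A finite subgroup $F$ of $\Lambda$ acts on $\Lambda/\Pi'$ with all stabilizers equal to $F\cap C(k)$, because $\Pi$ is torsion-free. So {\it the order of every finite subgroup of $\Lambda$ divides $N$.}

\vskip2mm
\ni{\bf Lemma.} (1) {\it $\cD$ is a matrix algebra, so $G={\rm SU}(h)$ for a hermitian form $h$ on $\ell^3$; moreover $d\geqslant2$.}

\ni(2) {\it If $v$ is inert, then $q_v\geqslant3$. If $v$ is ramified, then $q_v\geqslant4$.}
\vskip2mm

\ni{\it Proof.} As $\Pi'=C(k)[\Pi',\Pi']$, the group $[\Pi',\Pi']$ is perfect and nontrivial. Hence no $P_v$ is pro-solvable. The groups ${\rm SU}_3(\bF_2)$ and ${\rm U}_2(\bF_2)$ are solvable, and so are ${\rm SL}_2(\bF_q)$ and ${\rm PGL}_2(\bF_q)$ for $q\leqslant3$. This gives (2).

For the same reason $G(k_v)$ is noncompact at every split $v$, so $\cD$ splits at the places above $v$. At the other places it splits because it has an involution of the second kind. Thus $\cD$ splits over $\ell$. If $k$ were $\bQ$, then $h$, viewed as an indefinite quadratic form in six variables, would be isotropic, and $\Pi$ would not be cocompact. \qed

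\sect{4. The covolume.} Prasad's volume formula ([P], Theorem 3.7, with [BP], \S4; it is written out for this group in [1], 2.4--2.5) states that
\begin{equation}
\frac1N=\frac{\chi(\Lambda)}3=\frac{D^4f^{5/2}}{(16\pi^5)^d}\,\cE,\qquad
\cE=\zeta_k(2)L_{\ell|k}(3)\prod_{v\in\cT}(q_v^2-q_v+1).
\end{equation}
Here $\cT$ is the set of inert places at which $P_v$ is not hyperspecial. Since $(1-q^{-2})(1+q^{-3})<1$, every Euler factor of $\zeta_k(2)L_{\ell|k}(3)$ exceeds $1$. Therefore
\begin{equation}
Nf^{5/2}<A(k):=(16\pi^5)^d/D^4 .
\end{equation}
By the functional equations, (1) can also be written as
\begin{equation}
1/N=\mu\prod_{v\in\cT}(q_v^2-q_v+1),\qquad \mu=4^{-d}\zeta_k(-1)L_{\ell|k}(-2).
\end{equation}
In particular, $N$ divides the denominator of $\mu$.

\sect{5. Elements of finite order.} The next lemma takes the place of [1], 8.7. Its local-global argument is modelled on the one used for embeddings into quaternion orders (Eichler; see [CF]).

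\vskip2mm
\ni{\bf Lemma.} {\it Let $\zeta$ be a root of unity of order $n$. In each of the following two cases $\Lambda$ contains an element of order $n$, and hence $n\mid N$.}

(i) {\it $\zeta\in\ell$. In particular, $N$ is even.}

(ii) {\it $d$ is even, $n$ is a prime power, $\zeta+\zeta^{-1}\in k$, and $n\nmid q_v+1$ for every ramified finite place $v$.}
\vskip2mm

\ni{\it Proof.} It is enough to find $r\in G(k)$ of order $n$ which, for every finite $v$, lies in a $G(k_v)$-conjugate of $P_v$. Indeed, the set of $g\in G(A_f)$ with $g^{-1}rg\in\prod P_v$ is then nonempty and open, so it meets $G(k)$ by strong approximation ([PR], Theorem 7.12).

Let $\cQ$ be the quaternion algebra over $k$ which splits at all finite places and ramifies at all real places other than $v_o$; it ramifies at $v_o$ exactly when $d$ is even. Every totally complex quadratic extension of $k$ embeds in $\cQ$. So $\cQ$ is a left $\ell$-vector space of dimension $2$, the reduced norm is a hermitian form on it, and ${\rm SL}_1(\cQ)$, acting on the right, is its special unitary group. Let $t\in k^\times$ be negative at $v_o$ and positive at the other real places. The hermitian space
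$$V_t=\cQ\perp\langle t\rangle$$
is indefinite only at $v_o$. After $V_t$ and $h$ are scaled to have determinant $1$ modulo norms, their signatures agree, so they are isometric by Landherr's theorem ([Sc], Chap.\,10, \S6). We may thus identify $G$ with ${\rm SU}(V_t)$, for any $t$ we like.

In case (i), let $r$ be the scalar $\zeta$ on $\cQ$ and the scalar $\zeta^{-2}$ on $\langle t\rangle$. In case (ii) we may assume $\zeta\notin\ell$. We embed $E=k(\zeta)$ in $\cQ$, and let $r$ be right multiplication by $\zeta$ on $\cQ$ and the identity on $\langle t\rangle$.

Let $v$ be split. Then $r$ preserves a decomposition $k_v^2\oplus k_v$ and a lattice $L$ in $k_v^2$. It preserves the lattices $L\oplus\mathfrak p_v^i$, $i=0,1,2$, whose stabilizers represent all three classes in 2(a). So $r$ lies in a conjugate of $P_v$.

Let $v$ be nonsplit. By 2(b), it suffices that $r$ fix an edge of the tree. It does so if it centralizes a nontrivial $k_v$-split torus, since it then acts on an apartment as a translation of finite order. This settles (i), where $r$ centralizes ${\rm SL}_1(\cQ)(k_v)={\rm SL}_2(k_v)$. In (ii) it settles the places which split in $E$. If $n$ is a power of the residue characteristic $p$ of $v$, then $r$ again fixes an edge, for it fixes a vertex and the number of neighbors is prime to $p$.

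There remains the set $S$ of finite places $v\nmid n$ which split neither in $\ell$ nor in $E$. For $v\in S$ the Frobenius automorphism inverts $\zeta$, so $n\mid q_v+1$. By hypothesis $v$ is then unramified in $\ell$, and hence $\ell_v\cong E_v$. The eigenvalues $\zeta,\zeta^{-1},1$ of $r$ are distinct elements of norm $1$ in $\ell_v$, so its eigenlines give an orthogonal decomposition
$$V_t\otimes_kk_v=\langle b_1\rangle\perp\langle b_2\rangle\perp\langle t\rangle.$$
As $\cQ\otimes_kk_v$ is isotropic, $v(b_1)\equiv v(b_2)\pmod2$. Scale the three eigenvectors so that the values of the form on them have valuations $(a,a,a)$ or $(a,a,a+1)$. The stabilizer of the lattice they span contains $r$. It is a hyperspecial parahoric subgroup in the first case and a non-hyperspecial maximal one in the second. So $r$ lies in a conjugate of $P_v$ provided $t$ has a suitable class in $k_v^\times/N_{\ell/k}(\ell_v^\times)$. For almost all $v\in S$ the trivial class is suitable: for any one choice of $t$, at almost all $v$ the element $t$ is a norm, $r$ lies in a hyperspecial subgroup, and $P_v$ is hyperspecial.

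We have now prescribed the class of $t$ at the real places and at the places of $S$. By class field theory, local classes which are almost all trivial come from an element of $k^\times$ if the number of nontrivial ones is even. Since $E\ne\ell$, some finite place is inert in $\ell$ and split in $E$. Nothing has been prescribed there, so we can use that place to adjust the parity. \qed

\sect{6. The field $k$.} We need only the first few totally real fields (see [V], and [BF] for degree $4$). For $d\geqslant7$, Odlyzko's bound gives $D^{1/d}>9$, so $A(k)<1$. The least discriminants for $d=5$ and $6$ are $14641$ and $300125$. For $d=3$ the list begins $49$, $81$, $148$, and for $d=4$ it begins
$$725,\ 1125,\ 1600,\ 1957,\ 2000,\ 2048,\ 2225,\ 2304,\ 2525,\ 2624,\ 2777,$$
with one field for each discriminant. From $16\pi^5=4896.3149\ldots$ we get the following strict upper bounds for $A(k)$.
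$$\begin{array}{c|ccccc|ccc}
d&2&2&2&2&2&3&3&3\\
D&5&8&12&21&40&49&81&148\\ \hline
A(k)<&38359&5854&1157&124&10&20363&2727&245
\end{array}$$
$$\begin{array}{c|cccccc|c|c}
d&4&4&4&4&4&4&5&6\\
D&725&1125&1600&2000&2304&2777&14641&300125\\ \hline
A(k)<&2081&359&88&36&21&10&62&2
\end{array}$$
As $N\geqslant2$, (2) already shows that $d\leqslant5$.

\sect{7. The field $\ell$.} A ramified place above $2$ contributes at least $q_v^2$ to $f$. So if $f$ is even, then $16\mid f$ by the lemma in 3. If $f$ is odd, it is the product of the $q_v$ over the ramified finite places, and each factor is at least $5$. In that case the product formula for the norm residue symbol gives, for every unit $u$ of $k$,
\begin{equation}
\prod_{v\ {\rm finite,\ ramified}}\Big(\frac uv\Big)=N_{k/\bQ}(u).
\end{equation}
Taking $u=-1$ we find $f\equiv(-1)^d\pmod4$. We also see that if $f=1$, then $k$ has no unit of norm $-1$.

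If $f$ is odd and $k$ has class number $1$, then the ramified places determine $\ell$. For if $\ell'$ were a second such field, the third quadratic subextension of $\ell\ell'/k$ would be unramified at all places, finite and infinite. We use this to identify $\ell$ when $D$ is one of $5$, $12$, $21$, $24$, $28$, $33$, $49$, $1125$; these fields have class number $1$.

We shall need seven values of $\mu$. The fields are abelian, so these follow from the formula $L(1-m,\psi)=-B_{m,\psi}/m$ for Dirichlet characters $\psi$.
$$\begin{array}{c|c|c|c|c|c}
D&f&\ell&\zeta_k(-1)&L_{\ell|k}(-2)&\mu\\ \hline
49&7&\bQ(\zeta_7)&-1/21&-64/7&1/147\\
21&1&k(\sqrt{-3})&1/3&32/63&2/189\\
28&1&k(\sqrt{-1})&2/3&8/7&1/21\\
1125&1&\bQ(\zeta_{15})&4/15&128/45&2/675\\
5&9&k(\sqrt{-3})&1/30&32/9&1/135\\ \hline
5&16&k(\sqrt{-1})&1/30&15&1/32\\
5&5&\bQ(\zeta_5)&1/30&4/5&1/600
\end{array}$$
Since $N$ is even and divides the denominator of $\mu$, {\it the first five rows cannot occur.} In 8--10, every assertion that an integer divides $N$ is an application of the lemma in 5.

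\sect{8. The case of odd $d$.} Here $f\geqslant7$, so $A(k)>2\cdot7^{5/2}>259$, and $D$ is $49$ or $81$. In both fields $2$ is inert, so an even $f$ would be at least $64$, which (2) forbids. Thus $f\equiv3\pmod4$.

If $D=81$, then $f\leqslant17$ by (2). The norms of primes in this range are $3$, $8$, $17$, and no admissible $f$ exists. If $D=49$, then $f\leqslant40$. The norms are $7$, $8$, $13$, $27$, $29$, so $f$ is $7$ or $27$. The first value was excluded in 7. For the second, $\ell=k(\sqrt{-3})$ and $6\mid N$; but $6\cdot27^{5/2}>20363$.

\sect{9. The case of even $d$, with $f=1$.} Now $12\mid N$. Moreover, $60\mid N$ if $\sqrt5\in k$, and $24\mid N$ if $\sqrt2\in k$.

If $d=2$, then $D<40$. For $D=5$, $8$, $13$, $17$, $29$, $37$ there is a unit of norm $-1$. For $D=12$, $24$, $33$ we have $\ell=k(\sqrt{-3})$, and $k$ has a place with $q_v=2$. That place is inert, contrary to the lemma in 3. The two remaining values, $21$ and $28$, were excluded in 7.

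If $d=4$, then $D<2777$. The fields with $D=2000$, $2225$, $2525$ contain $\sqrt5$, and those with $D=2304$, $2624$ contain $\sqrt2$, so these five violate (2). The fields with $D=725$, $1600$, $1957$, $2048$ are generated by roots of
$$x^4-x^3-3x^2+x+1,\quad x^4-6x^2+4,\quad x^4-4x^2+x+1,\quad x^4-4x^2+2.$$
Each polynomial has the value $-1$ at $x=1$, so each field has a unit of norm $-1$. The remaining value $1125$ was excluded in 7.

\sect{10. The case of even $d$, with $f>1$.} By 7, $f$ is $5$, or $9$, or at least $13$. Suppose that a ramified place has $q_v\equiv3\pmod4$. Then either there is a second such place or $16\mid f$. So $f\geqslant49$, and (2) forces $D=5$. But in $\bQ(\sqrt5)$ such places have $q_v\geqslant11$, so $f\geqslant121$, which violates (2). Hence there is no such place, and $4\mid N$.

Let $f=5$. Then $A(k)>223$, so $D$ is one of $5$, $8$, $12$, $13$, $17$, $725$, $1125$. Only the first and the last of these fields have a prime of norm $5$ (the polynomial given above for $725$ has no root modulo $5$). For $D=1125$ we have $20\mid N$, and $20\cdot5^{5/2}>359$. So $k=\bQ(\sqrt5)$ and $\ell=\bQ(\zeta_5)$.

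Let $f>5$. If $f=9$, then $12\mid N$. Therefore
$$A(k)>\min(12\cdot9^{5/2},\ 4\cdot13^{5/2})>2400,$$
and $D$ is $5$ or $8$.

If $D=8$, then $f\leqslant18$. The norms of primes in this range are $2$, $7$, $9$, $17$, so $f$ is $9$ or $17$, and in both cases $8\mid N$. For $f=17$ this violates (2). For $f=9$ we have $24\mid N$, and the Euler factor at the ramified place shows that $\cE>81/80$. Then (1) gives $A(k)=Nf^{5/2}\cE>5904$, which is false.

If $D=5$, then $f\leqslant39$. The norms are $4$, $5$, $9$, $11$, $19$, $29$, $31$, so $f$ is $9$, $16$ or $29$. The value $9$ was excluded in 7. The unit $(1+\sqrt5)/2$ has norm $-1$, and its residues at the two places above $29$ are $8^2$ and $13^2$; so (4) excludes $f=29$. Finally let $f=16$. As $k$ has class number $1$ and its totally positive units are squares, $\ell$ is $k(\sqrt{-1})$ or $k(\sqrt{-2})$, and the latter has $f=64$. So $N$ divides $32$. But the ramified place has $q_v=4$, whence $3\mid N$, a contradiction.

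\sect{11. End of the proof.} Taken together, 3--10 establish the following.

\vskip2mm
\ni{\bf Proposition.} {\it A perfect torsion-free cocompact arithmetic subgroup of ${\rm PU}(2,1)$ of Euler--Poincar\'e characteristic $3$ is an arithmetic subgroup of ${\rm PU}(h)$ for a hermitian form $h$ on $\bQ(\zeta_5)^3$.}
\vskip2mm

By (CS), the fundamental group of $X$ cannot be such a group. This proves the theorem. \qed

\vskip2mm
Only a small part of (CS) is needed. For $q\geqslant3$, the odd number $q^2-q+1$ exceeds $3$ and is divisible neither by $5$ nor by $9$, so it does not divide $600$. By (3), $\cT$ is empty and $N=600$. Thus all that is left to the computer is that, for the two types of $P_v$ at the place above $5$, the group $\Lambda$ has no perfect torsion-free subgroup of index $600$.

\sect{12. Remark on the new classes of [2].} In A.2, A.3(ii) and A.6 of [2], certain lattices are shown to be torsion-free by studying maximal tori and applying a theorem of Prasad and Yu on fixed points in buildings. One can instead reduce a characteristic polynomial modulo $v$.

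In this section $\cD$ is a cubic division algebra. Let $\overline g\in\oG(k)$ have order $3$. Choose $g\in\cD^\times$ which represents $\overline g^{\,2}$ and has $g\sigma(g)\in k^\times$, and put $u=g^2/(g\sigma(g))$. Then $u$ is unitary and represents $\overline g$. Its reduced characteristic polynomial is $x^3-\lambda$, where $\lambda=u^3\in\ell^\times$ is not a cube, and $\delta(\overline g)$ is the class of $\lambda$ modulo cubes.

\vskip2mm
\ni{\bf Lemma.} {\it Let $v$ be a nonsplit place with $q=q_v\equiv2\pmod3$. Then $\overline g$ normalizes no Iwahori subgroup of $G(k_v)$. If $v$ is inert and $\overline g$ normalizes a non-hyperspecial maximal parahoric subgroup, then $\lambda$ is a cube in $\ell_v$.}
\vskip2mm

\ni{\it Proof.} Modulo $v$, the polynomial $x^3-\lambda$ has distinct roots $\beta,\omega\beta,\omega^2\beta$, where $\omega^3=1$. Let $v$ be inert. A non-hyperspecial vertex corresponds to a lattice chain whose two graded pieces are a hermitian line and a hermitian plane over $\bF_{q^2}$. If $u$ fixes the vertex, we may take $\beta$ to be its eigenvalue on the line, so $\beta^{q+1}=1$. Hensel's lemma gives the second assertion. If $u$ fixes an edge at this vertex, it preserves an isotropic line in the plane, so its eigenvalues there have the form $\alpha,\alpha^{-q}$. But $\alpha$ is $\omega\beta$ or $\omega^2\beta$, and $3\mid q+1$, so $\alpha^{-q}=\alpha$, a contradiction.

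Let $v$ be ramified. An edge of the tree is a segment in the building of ${\rm SL}_3(\ell_v)$ in the regular direction $(1,0,-1)$, so it meets the interior of a chamber. If $u$ fixes the edge, it preserves a complete lattice chain, and the three roots lie in $\bF_q$. This is impossible, as $\omega\notin\bF_q$. \qed

\vskip2mm
Each lattice in question has, by its construction in [2], a torsion-free normal subgroup of $3$-power index, so only elements of order $3$ have to be excluded. The first assertion, with $q=2$, does this for all three groups $\overline\Gamma_I$ of A.2 and A.6. For the groups of A.3(ii) and of part (ii) of the proposition in A.6, the image of $\delta$ is computed in [2]. It is generated by $1+\sqrt{-7}$ in the first case, and in the second by an element congruent to $\zeta_3^{\pm1}$ at the place above $2$. These are not cubes in $\bF_{25}$ and $\bF_4$ respectively, so the second assertion applies.

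\vskip7mm
\centerline{\bf References}
\vskip3mm

\ni[1] Prasad, G., Yeung, S.-K.: Fake projective planes. Invent.\,Math.\,{\bf 168}, 321--370 (2007); revised version, arXiv:math/0512115.
\vskip1.5mm

\ni[2] Prasad, G., Yeung, S.-K.: Addendum to ``Fake projective planes''. Invent.\,Math.\,{\bf 182}, 213--227 (2010); arXiv:0906.4932.
\vskip1.5mm

\ni[BHPV] Barth, W., Hulek, K., Peters, C., Van de Ven, A.: Compact complex surfaces, 2nd ed. Springer, Berlin (2004).
\vskip1.5mm

\ni[BP] Borel, A., Prasad, G.: Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups. Publ.\,Math.\,IHES {\bf 69}, 119--171 (1989).
\vskip1.5mm

\ni[BF] Buchmann, J., Ford, D.: On the computation of totally real quartic fields of small discriminant. Math.\,Comp.\,{\bf 52}, 161--174 (1989).
\vskip1.5mm

\ni[CS] Cartwright, D.\,I., Steger, T.: Enumeration of the 50 fake projective planes. C.\,R.\,Acad.\,Sci.\,Paris, Ser.\,I {\bf 348}, 11--13 (2010).
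\vskip1.5mm

\ni[CF] Chinburg, T., Friedman, E.: An embedding theorem for quaternion algebras. J.\,London Math.\,Soc.\,{\bf 60}, 33--44 (1999).
\vskip1.5mm

\ni[Kl] Klingler, B.: Sur la rigidit\'e de certains groupes fondamentaux, l'arithm\'eticit\'e des r\'eseaux hyperboliques complexes, et les ``faux plans projectifs''. Invent.\,Math.\,{\bf 153}, 105--143 (2003).
\vskip1.5mm

\ni[NM] Nakano, R., Matsukawa, H.: Seven ordered points and the nonexistence of arithmetic ball quotient compactifications. arXiv:2610.23227 (2026).
\vskip1.5mm

\ni[PR] Platonov, V., Rapinchuk, A.: Algebraic groups and number theory. Academic Press, Boston (1994).
\vskip1.5mm

\ni[P] Prasad, G.: Volumes of $S$-arithmetic quotients of semi-simple groups. Publ.\,Math.\,IHES {\bf 69}, 91--117 (1989).
\vskip1.5mm

\ni[Sc] Scharlau, W.: Quadratic and hermitian forms. Springer, Berlin (1985).
\vskip1.5mm

\ni[Ti] Tits, J.: Reductive groups over local fields. Proc.\,Symp.\,Pure Math.\,{\bf 33}, Part 1, 29--69 (1979).
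\vskip1.5mm

\ni[V] Voight, J.: Enumeration of totally real number fields of bounded root discriminant. Algorithmic number theory (ANTS VIII), Springer (2008); arXiv:0802.0194.
\vskip1.5mm

\ni[Ye] Yeung, S.-K.: Integrality and arithmeticity of co-compact lattice corresponding to certain complex two-ball quotients of Picard number one. Asian J.\,Math.\,{\bf 8}, 107--130 (2004); erratum, {\bf 13}, 283--286 (2009).

\end{document}
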